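\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ot}{\otimes}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\SL}{\mathrm{SL}_2}

\begin{document}

\title{Twists and Defects in Modular Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
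For an odd prime $p$, a non-degenerate quadratic function on a non-trivial abelian $p$-group takes no value with frequency greater than $2/p$. We show that the same sharp bound holds for the $p$-parts of the twists of any integral modular category, in every $p$-block of positive defect. For arbitrary modular categories we prove a bound of the same order, with simple objects weighted by the smallest Galois conjugate of their Plancherel weight. We apply this to the question of whether global dimensions of fusion categories are discrete. For a spherical fusion category with quadratic dimensions, each prime in the norm of the global dimension is polynomially bounded by the complementary factor of the norm and the smaller conjugate of the global dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with modular categories over the complex numbers, and with the way their twists are distributed among roots of unity (see \cite{egno} for the basic notions).

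The simplest modular categories are the pointed ones, $\C(A,q)$, where $q$ is a non-degenerate quadratic function on a finite abelian group $A$. Here the twists are the values of $q$. Davydov and Simmons \cite{ds} described pointed twisted Drinfeld centres as Lagrangian extensions, and so expressed part of the third cohomology of an abelian group through quadratic functions. The arithmetic of such functions is governed by Gauss sums. In particular, if $A$ is a non-trivial $p$-group and $p$ is odd, then $q$ takes each value on at most $2|A|/p$ elements.

A general modular category $\C$ has no underlying abelian group, but it retains some of this arithmetic. The modular group acts through a congruence quotient \cite{ns,dln}. The Cauchy theorem \cite{ksz,ns0,bnrw} says that the primes dividing $\dim(\C)$ are those dividing the order of the twist. This is the main step towards rank-finiteness of modular categories \cite{bnrw}. For a prime $p$ dividing the dimension, it produces \emph{some} simple object whose twist has order divisible by $p$. Our purpose is to find out \emph{how many} there are.

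Denote by $d_W$ and $\theta_W$ the dimension and the twist of a simple object $W$, and by $\theta_{W,p}$ the $p$-part of the root of unity $\theta_W$. The \emph{Plancherel weights}
\[
\pi(W)=d_W^2/\dim(\C)
\]
add up to one. As in the character theory of finite groups, simple objects fall into $p$-blocks. An object forms a block by itself (it has \emph{defect zero}) exactly when the algebraic integer $\pi(W)^{-1}$ is prime to $p$. We show (theorem \ref{integral}) that for an integral $\C$, an odd prime $p$, a $p$-block $B$ of positive defect and any root of unity $\zeta$,
\begin{equation}\tag{$*$}
\pi\{W\in B\ |\ \theta_{W,p}=\zeta\}\ \le\ \frac2p\,\pi(B)\ .
\end{equation}
The constant is best possible, and the bound holds for sets of odd primes as well. For the untwisted Drinfeld centre of a finite group, a bound of this order for the total weight follows from Frobenius' theorem on the equation $x^m=1$, applied to centralisers. Our proof uses no groups and covers Drinfeld doubles of all semisimple Hopf algebras. It also gives square-root cancellation in the Gauss sum of each block.

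When dimensions are irrational, the Plancherel weights have several Galois conjugates. Let $\mu(W)$ be the smallest of them. By a different argument we show (theorem \ref{general}) that for \emph{every} modular category and every $p$-block of positive defect,
\begin{equation}\tag{$**$}
\mu\{W\in B\ |\ \theta_{W,p}=\zeta\}\ \le\ \frac{51}p\ .
\end{equation}

Our motivation for $(**)$ is a question of Etingof, Nikshych and Ostrik \cite{eno}: is the set of global dimensions of fusion categories discrete? Ostrik \cite{os} showed that $1$ is isolated among dimensions of spherical categories. Schopieray \cite{sc} recently extended this to discreteness below $\sqrt5$, using an inequality which involves the conductor of the field of dimensions. That inequality sees the ramified primes. The bound $(**)$ gives a constraint at the unramified ones. Suppose that the dimensions of objects of a spherical fusion category generate a quadratic field. Write the norm of its global dimension $D$ as $c\,p^a$, with $a\ge1$ and $p\nmid c$. We prove (theorem \ref{quadratic}) that
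\[
p\ \le\ \max\left(121\,c\,D^2,\ 1936\,c^5\right)\ .
\]
The point is that $D$ may be taken to be the smaller of the two conjugates.

This does not answer the question of \cite{eno}, even for quadratic fields, nor does it give rank-finiteness for fusion categories. We have not been able to replace $\mu$ by $\pi$ in $(**)$.

Several of our tools are borrowed. The congruence for indicators in section \ref{ind} is the one underlying the Cauchy theorem in \cite{ksz,ns0,bnrw}. The preparatory results on blocks in section \ref{blo} are modelled on Brauer's theory (see, e.g., \cite{na}), and we prove them for lack of a reference. The estimates of Appendix \ref{reps} are of the same kind as the local computation in \cite{sc}. Appendix \ref{round} rests on an identity of Cassels \cite{ca}.

Throughout, $I$ is the unit object and $\zeta_n$ is a primitive $n$-th root of unity. For a set of primes $P$ we write $P'$ for its complement. A subscript $P$ on an integer or on a root of unity denotes its $P$-part.

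%%%%%%%%%%%%%%%%%%%%%

\section{Blocks of modular categories}

In this section we split the action of the modular group into primary parts and use them to define blocks.

\subsection{The modular representation}\label{mod}

Let $\C$ be a modular category with Grothendieck ring $K$. Let $V=K\ot\mathbb{C}$, with orthonormal basis the set $\Irr(\C)$ of simple objects. Suitable scalar multiples $s$ and $t$ of the $S$-matrix and of the diagonal matrix of twists define a unitary representation $\rho$ of $\SL(\bZ)$ on $V$, with
\[
\rho\begin{pmatrix}0&-1\\1&0\end{pmatrix}=s,\qquad \rho\begin{pmatrix}1&1\\0&1\end{pmatrix}=t\ .
\]
The matrix $s$ is symmetric, and $s_{IW}^2=\pm f_W^{-1}$, where $f_W=\dim(\C)/d_W^2=\pi(W)^{-1}$. Put $r=sts^{-1}=s^{-1}ts$. We will use the relations
\begin{equation}\label{rel}
sts=t^{-1}st^{-1},\qquad r=t^{-1}s^{-1}t^{-1},\qquad r^{-1}tr=trt^{-1}\ .
\end{equation}

Let $n$ be the order of $t$, and let $\Gamma$ be the Galois group of $\bQ(\zeta_n)$. Recall the following from \cite[Theorem II and Section 4]{dln} (see also \cite{ns}).
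\begin{itemize}
\item The representation $\rho$ factors through $G=\SL(\bZ/n\bZ)$ and has entries in $\bQ(\zeta_n)$.
\item Let $\sigma\in\Gamma$ send $\zeta_n$ to $\zeta_n^a$. Then $g_\sigma=\rho(\mathrm{diag}(a,a^{-1}))$ is a signed permutation matrix, and $\sigma(s)=g_\sigma s=sg_\sigma^{-1}$.
\end{itemize}
Checking on generators, we obtain
\begin{equation}\label{gal}
\sigma\left(\rho\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\right)=\rho\begin{pmatrix}\alpha&a\beta\\ a^{-1}\gamma&\delta\end{pmatrix}\ .
\end{equation}
In particular, all Galois conjugates of $\rho$ are unitary.

By the Verlinde formula, the ring homomorphisms $K\to\mathbb{C}$ are the maps $\chi_W(X)=s_{XW}/s_{IW}$. They take values in $\bZ[\zeta_n]$ and satisfy
\begin{equation}\label{ort}
\sum_{X\in\Irr(\C)}\chi_W(X)\overline{\chi_{W'}(X)}=\delta_{W,W'}f_W\ .
\end{equation}
For $x\in V$, let $\Lambda_x$ be the diagonal matrix with entries $\chi_W(x)$. Multiplication by $x$ is then $N_x=s^{-1}\Lambda_xs$. The group $\Gamma$ acts on $\Irr(\C)$ by $g_\sigma^{-1}W=\pm\sigma W$, and
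\[
\chi_{\sigma W}=\sigma\circ\chi_W,\qquad f_{\sigma W}=\sigma(f_W),\qquad t_{\sigma W}=\sigma^2(t_W)\ .
\]

For a set of primes $P$ we have $G=G_P\times G_{P'}$, where $G_P=\SL(\bZ/n_P\bZ)$. Similarly, $\Gamma=\Gamma_P\times\Gamma_{P'}$. Accordingly we write $s=s_Ps_{P'}$, and likewise for $t$ and $r$. The group $\rho(G_P)$ is generated by $t_P$ and $r_P$. It contains $g_\sigma$ for $\sigma\in\Gamma_P$, and by \eqref{gal} its entries lie in $\bQ(\zeta_{n_P})$.

\subsection{Indicators}\label{ind}

Recall the generalised Frobenius--Schur indicators of \cite[Sections 2 and 5]{ns}. Let $\cS$ be a spherical fusion category, $X\in\cS$, $Y\in\Irr(\Z(\cS))$ and $m\ge1$. There is an operator on $\mathrm{Hom}_\cS(Y,X^{\ot m})$ whose $m$-th power is the scalar $\theta_Y^{-1}$ and whose trace is
\[
\frac{1}{\dim(\cS)}\sum_{Z\in\Irr(\Z(\cS))}S_{YZ}\,\theta_Z^m\,\dim\mathrm{Hom}_\cS(Z,X)\ .
\]
Here $S$ is the unnormalised $S$-matrix of the centre. Conventions may replace $Y$ by its dual in this formula, which will not matter.

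Take $\cS=\C$, so that $\Z(\cS)\simeq\C\boxtimes\overline\C$. The traces above are then the entries of the matrix
\[
st^mN_Xt^{-m}s^{-1}=r^m\Lambda_Xr^{-m}\ .
\]

Let $\fp$ be a prime of $\bZ[\zeta_n]$ over $p$. We call a vector or a matrix \emph{$\fp$-integral} if its entries lie in the localisation of $\bZ[\zeta_n]$ at $\fp$.

\begin{lemma}\label{fro}
Let $x\in V$ be $\fp$-integral. Then $r^m\Lambda_xr^{-m}$ is $\fp$-integral for all $m\ge1$. It vanishes modulo $\fp$ if, in addition, $m$ is a power of $p$ congruent to $1$ modulo $n_{p'}$ and $x^m\equiv0$ modulo $\fp$.
\end{lemma}
\begin{proof}
The trace of an operator of finite order is an algebraic integer. The first statement follows by linearity.

Let $m$ be a power of $p$. Fix an entry of the matrix, the corresponding object $Y$, and an $m$-th root $\lambda$ of $\theta_Y^{-1}$. All $m$-th roots of $\theta_Y^{-1}$ are congruent modulo any prime over $p$. So for $x=\sum_Xc_XX$ the entry is congruent to
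\[
\lambda\sum_Xc_X\dim\mathrm{Hom}(Y,X^{\ot m})\ .
\]
Since $m\equiv1$ modulo $n_{p'}$, we have $c_X^m\equiv c_X$ modulo $\fp$. Since $K$ is commutative, $\sum_Xc_XX^m\equiv x^m\equiv0$.
\end{proof}

\subsection{Blocks and defect}\label{blo}

Define the \emph{$P$-blocks} of $\C$ to be the minimal non-empty subsets of $\Irr(\C)$ which span $G_P$-invariant subspaces. They form a partition of $\Irr(\C)$. Since $t_{P'}$ commutes with $G_P$, the $P'$-part of the twist is constant on each $P$-block.

\begin{lemma}\label{idem}
Let $x\in V$ be an idempotent such that $\Lambda_x$ commutes with $G_p$. Then $x$ is $\fp$-integral for every $\fp$ over $p$.
\end{lemma}
\begin{proof}
The coefficients of $x=s^{-1}\Lambda_xsI$ lie in $\bQ(\zeta_n)$. Suppose that $x$ is not $\fp$-integral. Then for some scalar $c$ of positive valuation, $y=cx$ is $\fp$-integral and non-zero modulo $\fp$.

Choose a power $m>1$ of $p$ which is divisible by $n_p$ and congruent to $1$ modulo $n_{p'}$. Then $y^m=c^{m-1}y\equiv0$ and $r^m=r_{p'}$. Since $\Lambda_y$ commutes with $r_p$, lemma \ref{fro} and \eqref{rel} give
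\[
0\equiv r_{p'}\Lambda_yr_{p'}^{-1}=r\Lambda_yr^{-1}=t^{-1}N_yt\ .
\]
Thus $y=N_yI\equiv0$, a contradiction.
\end{proof}

\begin{corollary}\label{loc}
The matrices in $\rho(G_P)$ are integral at all primes outside $P$.
\end{corollary}
\begin{proof}
Let $q\notin P$. By lemma \ref{idem}, applied to its spectral projections, $t_{q'}=\Lambda_x$ with $x$ integral at $q$. Hence $r_{q'}=s^{-1}t_{q'}s=N_x$ is integral at $q$. These two matrices generate the finite group $\rho(G_{q'})$, which contains $\rho(G_P)$.
\end{proof}

\begin{proposition}\label{con}
Let $\fp$ be any prime over $p$. Simple objects $W$ and $W'$ lie in the same $p$-block if and only if $\chi_W\equiv\chi_{W'}$ modulo $\fp$. The set $\{W\}$ is a $p$-block if and only if $f_W\notin\fp$.
\end{proposition}
\begin{proof}
By lifting of idempotents over the completion at $\fp$, an idempotent $x$ is $\fp$-integral exactly when $\Lambda_x$ is the projection onto a union of congruence classes of characters. Lemma \ref{idem} therefore says that a block is a union of congruence classes.

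Conversely, let $e=\Lambda_x$ be the projection onto a congruence class, and put $h=r_per_p^{-1}$. Since $r_p$ is a power of $r$, lemma \ref{fro} shows that $h$ is $\fp$-integral. Its entries lie in $\bQ(\zeta_{n_p})$, which has only one prime over $p$. They are integral away from $p$ by corollary \ref{loc}. So they are algebraic integers.

All Galois conjugates of $h$ are orthogonal projections. The diagonal entries of $h$ thus have all their conjugates in $[0,1]$, and must be $0$ or $1$. Hence $h$ is diagonal and commutes with $t_p$. This means that $e$ commutes with $r_p^{-1}t_pr_p=t_pr_pt_p^{-1}$. As $e$ commutes with $t_p$, it commutes with $G_p$.

Finally, the idempotent corresponding to $\{W\}$ is $f_W^{-1}\sum_X\overline{\chi_W(X)}X$. It is $\fp$-integral if and only if $f_W\notin\fp$.
\end{proof}

We say that a $P$-block has \emph{positive defect} if it has more than one element. By proposition \ref{con}, $W$ lies in such a block if and only if $f_W$ is not prime to $P$.

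We will need the vector $s_{P'}I$, and denote its coordinates by $x_W$.

\begin{lemma}\label{vec}
The number $x_W$ is integral at primes in $P$. The ratio $x_W/s_{IW}$ is integral at primes outside $P$. Every $P$-block contains a $W$ with $x_W\ne0$.
\end{lemma}
\begin{proof}
From $s_{P'}=ss_P^{-1}$ we get $x_W/s_{IW}=\sum_Y\chi_W(Y)(s_P^{-1})_{YI}$. So the first two statements follow from corollary \ref{loc}. The last one holds because $sI=s_P(s_{P'}I)$ has no zero coordinates.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%

\section{Distribution of twists}

\subsection{Integral categories}

Here we assume that $\C$ is \emph{integral}, i.e., that all $d_W$ are rational integers. Then $\Gamma$ fixes $\chi_I$, so $g_\sigma I=\pm I$ for all $\sigma\in\Gamma$. For a $P$-block $B$, put
\[
\varphi(B)=\min_{W\in B}\sqrt{(f_W)_P}\ .
\]
Let $x$ and $v$ be the components of $s_{P'}I$ and $sI$ in the span of $B$. Then $v=s_Px$, and both vectors have squared length $\pi(B)$.

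The key observation is that $x$ is much more concentrated than $v$.

\begin{lemma}\label{key}
We have $\ \sum_{W\in B}|x_W||v_W|\le\pi(B)/\varphi(B)$.
\end{lemma}
\begin{proof}
By \eqref{gal}, each Galois conjugate of $s_{P'}$ has the form $s_{P'}g_\tau$ with $\tau\in\Gamma_{P'}$. So $\Gamma$ changes $x_W$ at most by a sign. The same is true of $v_W$, since $v_W^2=\pm f_W^{-1}$.

Thus $(x_W/v_W)^2$ is rational. By lemma \ref{vec}, it is an integer divisible by $(f_W)_P$. Consequently either $x_W=0$ or $|v_W|\le|x_W|/\varphi(B)$. Now multiply by $|x_W|$ and sum.
\end{proof}

\begin{proposition}\label{gauss}
For a $P$-block $B$ of an integral modular category and an integer $m$ prime to $P$,
\[
\Big|\sum_{W\in B}\pi(W)\theta_W^m\Big|\ \le\ \frac{\pi(B)}{\varphi(B)}\ .
\]
\end{proposition}
\begin{proof}
The vector $x$ is an eigenvector of $t_P$. By \eqref{rel}, we have $\langle t_Pv,v\rangle=\langle r_Px,x\rangle=\lambda\langle x,v\rangle$ for a root of unity $\lambda$. Since $\theta_{W,P'}$ is constant on $B$, the sum in question is a root of unity times $\langle t_P^mv,v\rangle$. The latter is a Galois conjugate of $\langle t_Pv,v\rangle$. Galois conjugation preserves $|x_W|$ and $|v_W|$, so lemma \ref{key} applies.
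\end{proof}

\begin{remark}
Suppose that $\theta_{W,p}^{\,p}=1$ throughout a $p$-block $B$. By Fourier inversion, each $p$-th root of unity then occurs as $\theta_{W,p}$ with relative weight within $1/\varphi(B)$ of $1/p$.
\end{remark}

\begin{theorem}\label{integral}
Let $\C$ be an integral modular category, let $P$ be a set of odd primes with least element $p$, and let $B$ be a $P$-block of positive defect. Then for every root of unity $\zeta$,
\[
\pi\{W\in B\ |\ \theta_{W,P}=\zeta\}\ \le\ \frac2p\,\pi(B)\ .
\]
\end{theorem}
\begin{proof}
We have $\sigma^2(t_I)=t_I$ for all $\sigma\in\Gamma$, so $t_I^{24}=1$. After tensoring $\rho$ with a cubic character, we may assume that $t_I^8=1$. The entries of $t_P$ are then the numbers $\theta_{W,P}$, and $t_Px=x$. We have to bound the squared length of the component of $s_Px$ in the $\zeta$-eigenspace of $t_P$. We may assume that all primes in $P$ divide $n$.

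Suppose first that $\zeta_q\ne1$ for some $q\in P$. The vector $y=s_{P\setminus\{q\}}x$ is fixed by $t_q$. By lemma \ref{two}, the component of $s_qy$ in the $\zeta_q$-eigenspace of $t_q$ has squared length at most $2\pi(B)/q$.

Now let $\zeta=1$. Suppose that $g_\sigma I=-I$ for some $q\in P$ and some $\sigma\in\Gamma_q$. Then $g_\sigma y=-y$, so $y$ is orthogonal to the $G_q$-invariant vectors. Lemma \ref{two} gives the same bound again.

In the remaining case $g_\sigma I=I$ for all $\sigma\in\Gamma_P$. This has two consequences. First, $s_{II}$ lies in $\bQ(\zeta_{n_{P'}})$, which is unramified at $P$. So $\dim(\C)$, and with it every $f_W$, has even valuation at each prime in $P$. As $B$ has positive defect, $\varphi(B)\ge p$.

Second, $x$ is fixed by the upper triangular subgroup of $G_P$. By lemma \ref{hecke}, the $t_P$-invariant component of $s_Px$ is $Hx$, where
\[
H=\prod_{q\in P}\left(Q_q-q^{-1}Q'_q\right)\ .
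\]
This self-adjoint operator is the identity on the $G_P$-invariant vectors, and has norm at most $1/p$ on their orthogonal complement. Let $\alpha\,\pi(B)$ be the squared length of the $G_P$-invariant component of $x$. Since $\langle Hx,x\rangle=\langle v,x\rangle$, lemma \ref{key} gives
\[
\alpha-\frac{1-\alpha}p\le\frac1p\ ,\qquad\text{i.e.,}\qquad\alpha\le\frac2{p+1}\ .
\]
Therefore
\[
\frac{\langle Hx,Hx\rangle}{\pi(B)}\ \le\ \alpha+\frac{1-\alpha}{p^2}\ \le\ \frac{2p-1}{p^2}\ <\ \frac2p\ .\qedhere
\]
\end{proof}

\begin{example}
In $\C(\bZ/p\bZ,q)$ with $q(j)=\zeta_p^{j^2}$, the twist $\zeta_p$ has weight exactly $2/p$. The trivial Lagrangian extension of $\bZ/p\bZ$, in the sense of \cite{ds}, has $2p-1$ isotropic elements out of $p^2$. So the bound $(2p-1)/p^2$ at the end of the proof is also attained.

Objects of defect zero have to be excluded. In the Drinfeld centre of the dihedral group of order $2p$, the two simple objects supported on reflections have twists $\pm1$ and total weight $1/2$.
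\end{example}

\begin{corollary}
Let $H$ be a semisimple Hopf algebra of odd dimension $d>1$, and let $p$ be the least prime factor of $d$. Every eigenvalue of the Drinfeld element in the regular representation of the double $D(H)$ has multiplicity at most $2d^2/p$.
\end{corollary}
\begin{proof}
The Drinfeld element acts by the twist or by its inverse, depending on conventions. The isotypic component of $W$ in $D(H)$ has dimension $d^2\pi(W)$. Let $P$ be the set of prime factors of $d$. Each $f_W$ is a divisor of $d^2$ greater than one, so all $P$-blocks have positive defect. Now sum the bound of theorem \ref{integral} over the blocks.
\end{proof}

Recall (e.g. from \cite[Section 3]{sh}) that the $m$-th indicator of the regular object of an integral fusion category $\cS$ is $\nu_m(\cS)=\dim(\cS)\sum_W\pi(W)\theta_W^m$, where the sum is over $\Irr(\Z(\cS))$.

\begin{corollary}
Let $\cS$ be an integral fusion category, and let $P$ be a set of primes with least element $p$. If $|\nu_m(\cS)|>\dim(\cS)/p$ for some $m$ prime to $P$, then $\Z(\cS)$ has a simple object of dimension divisible by $\dim(\cS)_P$.
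\end{corollary}
\begin{proof}
Each $f_W=(\dim(\cS)/d_W)^2$ is the square of an integer. If there is no such object, then $\varphi(B)\ge p$ for every $P$-block $B$. Proposition \ref{gauss} then gives $|\nu_m(\cS)|\le\dim(\cS)/p$.
\end{proof}

\subsection{Arbitrary categories}

Let $\C$ now be any modular category. The proof of lemma \ref{key} breaks down, because a non-zero algebraic integer divisible by $p$ can be small in absolute value. We use instead the congruences between the characters in a block. If the objects with trivial $t_p$ had large weight, their characters would cluster around a single integral vector. This vector turns out to be too long to be compatible with the orthogonality relations.

Define
\[
\mu(W)=\min_{\sigma\in\Gamma}\ \sigma(\pi(W))\ .
\]
This weight is constant on Galois orbits and has total mass at most one. It equals $\pi$ when all $d_W^2$ are rational.

Equip $\bQ(\zeta_n)\ot_\bQ\mathbb{R}$ with the Euclidean norm
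\[
\|\alpha\|^2=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}|\sigma(\alpha)|^2\ .
\]
By the inequality of arithmetic and geometric means, non-zero algebraic integers have norm at least one. Fix an odd prime $p$ dividing $n$. Denote by $\alpha^\natural$ the average of $\alpha$ over $\Gamma_p$. The map $\alpha\mapsto\alpha^\natural$ is an orthogonal projection. Let $T$ be the set of simple objects fixed by $t_p$.

\begin{lemma}\label{var}
For every simple object $Y$, we have $\ \sum_{W\in T}\|s_{WY}-s_{WY}^\natural\|^2\le2/p$.
\end{lemma}
\begin{proof}
Let $\Pi$ and $Q$ be the orthogonal projections onto the $t_p$-invariant and the $G_p$-invariant vectors. Let $A$ be the average of the matrices $g_\tau$, $\tau\in\Gamma_p$. It is an orthogonal projection which commutes with $\Pi$ and satisfies $AQ=Q$.

For $\sigma\in\Gamma$, the numbers $\sigma(s_{WY}-s_{WY}^\natural)$, $W\in T$, are the coordinates of the vector
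\[
(1-A)\Pi\,\sigma(s)Y=(1-A)(\Pi-Q)\,\sigma(s)Y\ .
\]
We have $\sigma(s)Y=\pm s_p\big(s_{p'}(\sigma Y)\big)$, and $s_{p'}(\sigma Y)$ is a unit eigenvector of $t_p$. By lemma \ref{two}, the displayed vector has squared length at most $2/p$. Now average over $\sigma$.
\end{proof}

\begin{lemma}\label{moved}
The objects $W\in T$ for which $s_{IW}$ is not fixed by $\Gamma_p$ have total $\mu$-weight at most $8/p$.
\end{lemma}
\begin{proof}
For $\tau\in\Gamma_p$, the ratio $\tau(s_{IW})/s_{IW}=\pm\chi_W(\tau I)$ is an algebraic integer. If it differs from $1$, then $\|\tau(s_{IW})-s_{IW}\|^2\ge\mu(W)$. For the objects in question, this happens for at least half of all $\tau$. Hence
\[
\|s_{IW}-s_{IW}^\natural\|^2=\frac1{2|\Gamma_p|}\sum_{\tau\in\Gamma_p}\|\tau(s_{IW})-s_{IW}\|^2\ge\frac{\mu(W)}4\ .
\]
Now apply lemma \ref{var} with $Y=I$.
\end{proof}

\begin{lemma}\label{fixed}
Let $B$ be a $p$-block of positive defect. Let $U$ be the set of those $W\in B\cap T$ for which $s_{IW}$ is fixed by $\Gamma_p$. Then $\mu(U)<43/p$.
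\end{lemma}
\begin{proof}
Put $m=\mu(U)$. We may assume that $m>36/p$.

Fix a simple object $Y$, and write $\alpha_W=\chi_W(Y)$ and $\epsilon_W=\|\alpha_W-\alpha_W^\natural\|^2$. Unitarity of the Galois conjugates of $s$ and lemma \ref{var} give
\begin{equation}\label{cols}
\sum_{W\in U}\mu(W)\|\alpha_W\|^2\le1,\qquad\sum_{W\in U}\mu(W)\epsilon_W\le\frac2p\ .
\end{equation}

Put $O=\bZ[\zeta_{n_{p'}}]$. By lemma \ref{rounding}, there are $a_W\in O$ such that $a_W\equiv\alpha_W$ modulo $1-\zeta_{n_p}$ and $\|a_W-\alpha_W^\natural\|\le2\epsilon_W$. By proposition \ref{con}, the $a_W$ with $W\in U$ are congruent to one another modulo every prime over $p$. Since $p$ is unramified in $O$, they lie in a single coset of $pO$. Let $\delta_Y$ be an element of least norm in this coset.

Suppose that $a_W\ne\delta_Y$. Then $p\le\|a_W-\delta_Y\|\le2\|a_W\|$. If $\|\alpha_W^\natural\|\ge\|a_W\|/2$, then $\|\alpha_W\|\ge p/4$, and so $\|a_W\|\le2\|\alpha_W\|\le8\|\alpha_W\|^2/p$. Otherwise $\|a_W\|\le2\|a_W-\alpha_W^\natural\|\le4\epsilon_W$. It follows that for all $W\in U$, whether or not $a_W=\delta_Y$,
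\begin{equation}\label{near}
\|\alpha_W^\natural-\delta_Y\|\le\frac{16}p\|\alpha_W\|^2+10\,\epsilon_W\ .
\end{equation}

Consider the element
\[
E_Y=\sum_{W\in U}\chi_W(Y)\ot\mu(W)\ \in\ \bQ(\zeta_n)\ot_\bQ\mathbb{R}\ .
\]
The set $U$ and the weight $\mu$ are $\Gamma_p$-invariant, so $E_Y=E_Y^\natural$. By \eqref{cols} and \eqref{near}, we have $\|E_Y-m\delta_Y\|\le36/p$. Since $\delta_Y$ either vanishes or has norm at least one,
\[
\|E_Y\|\ge\left(m-\frac{36}p\right)\|\delta_Y\|\ .
\]

Now let $Y$ vary. The orthogonality relations \eqref{ort} give
\[
\sum_Y\|E_Y\|^2=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\sum_{W\in U}\mu(W)^2\sigma(f_W)\le m\ .
\]
On the other hand, consider $\Delta=\sum_Y\delta_Y\overline{\delta_Y}\in O$. It is totally positive, since $\delta_I\equiv1$ is non-zero. By \eqref{ort}, it is congruent to $f_W$ modulo $1-\zeta_{n_p}$ for any $W\in U$. As $B$ has positive defect, $f_W$ lies in every prime over $p$. Thus $\Delta\in pO$, and the average of its conjugates is at least $p$. This average is $\sum_Y\|\delta_Y\|^2$.

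Altogether, $(pm-36)^2\le pm$, which forces $pm<43$.
\end{proof}

\begin{theorem}\label{general}
Let $\C$ be a modular category, let $p$ be a prime, and let $B$ be a $p$-block of positive defect. Then for every root of unity $\zeta$,
\[
\mu\{W\in B\ |\ \theta_{W,p}=\zeta\}\ \le\ \frac{51}p\ .
\]
\end{theorem}
\begin{proof}
We may assume that $p>51$. Since $B$ has positive defect, $p$ divides $n$. The set in question consists of the objects of $B$ on which $t_p$ has a given eigenvalue $\xi$.

If $\xi=1$, add the bounds of lemmas \ref{moved} and \ref{fixed}. If $\xi\ne1$, note that $\Gamma_p$ preserves $B$ and $\mu$, and that $t_{\sigma W}=\sigma^2(t_W)$. So the set has at least $(p-1)/2$ disjoint translates of the same weight. Its weight is therefore at most $2/(p-1)$.
\end{proof}

\subsection{Quadratic global dimensions}

Let $\cS$ be a spherical fusion category such that the dimensions of its objects generate a quadratic field $F$. This field is real. Denote its non-trivial automorphism by $z\mapsto z'$, and put $D=\dim(\cS)$. Both $D$ and $D'$ are at least one.

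We apply the above results to $\C=\Z(\cS)$. In this case we can take $t_W=\theta_W$ and $s_{IW}=d_W/D$ (see \cite{ns}). Since the object of the centre induced from $X\in\cS$ has dimension $Dd_X$, we have $F\subset\bQ(\zeta_n)$. Put
\[
k_W=\frac{DD'}{d_Wd'_W}\ .
\]
This is the norm of the algebraic integer $D/d_W$, so it is a rational integer dividing $DD'$. By the Cauchy--Schwarz inequality, $\sum_W1/|k_W|\le1$. The following identity is what makes quadratic fields special.

\begin{lemma}\label{cross}
We have $\ \sum_W\theta_W/k_W=1/D'$.
\end{lemma}
\begin{proof}
Let $\sigma\in\Gamma$ be non-trivial on $F$, and put $Y=\sigma I$. Then $\theta_Y=1$, and $\sigma(s_{IW})=\varepsilon s_{YW}$ with a sign $\varepsilon$ independent of $W$. By \eqref{rel}, the sum equals
\[
\sum_W\sigma(s_{IW})\,\theta_W\,s_{WI}=\varepsilon(sts)_{YI}=\varepsilon s_{YI}=\sigma(s_{II})\ .\qedhere
\]
\end{proof}

Write $DD'=c\,p^a$, where $p$ is a prime not dividing $c$ and $a\ge1$.

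\begin{lemma}\label{count}
The category $\Z(\cS)$ has at most $c$ $p$-blocks.
\end{lemma}
\begin{proof}
By lemma \ref{vec}, a non-zero coordinate $x_W$ of $s_{p'}I$ is integral at $p$, while $Dx_W$ is integral away from $p$. So the product of the conjugates of $x_W$ under $\Gamma$ is at least $c^{-|\Gamma|/2}$ in absolute value. Hence $\|x_W\|^2\ge1/c$. Since $\sum_W\|x_W\|^2=1$, there are at most $c$ non-zero coordinates. Every block contains one of them.
\end{proof}

\begin{theorem}\label{quadratic}
Let $\cS$ be a spherical fusion category of global dimension $D$ whose dimensions generate a quadratic field. Write the norm $DD'$ as $c\,p^a$, where $p$ is a prime not dividing $c$ and $a\ge1$. Then
\[
p\ \le\ \max\left(121\,c\,\min(D,D')^2,\ 1936\,c^5\right)\ .
\]
\end{theorem}
\begin{proof}
Replacing $\cS$ by a Galois conjugate, we may assume that $D\le D'$. We may also assume that $p>121\,cD^2$.

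By a theorem of Schopieray \cite{sc}, $|1/D-1/D'|\le\mathfrak f^{-1/2}$, where $\mathfrak f$ is the conductor of $F$. If $p$ were ramified in $F$, we would have $\mathfrak f\ge p>4D^2$. This would give $D'\le2D$ and $p\le DD'\le2D^2$, a contradiction. So $p$ is unramified in $F$, and $\Gamma_p$ fixes $F$.

Put
\[
A=\sum_{p\nmid k_W}\frac{\theta_W}{k_W}\ .
\]
Then $cA$ is an algebraic integer. Each object in this sum has defect zero, so it spans a one-dimensional representation of the perfect group $G_p$. Hence $\theta_{W,p}=1$ for these objects, and $A$ is fixed by $\Gamma_p$.

Let $R$ be the set of those $W$ with $p\mid k_W$ and $\theta_{W,p}=1$. By theorem \ref{general} and lemma \ref{count}, $\mu(R)\le51c/p$. We also have $k_W^{-2}=\pi(W)\pi(W)'\le\mu(W)\big(\pi(W)+\pi(W)'\big)$. By the Cauchy--Schwarz inequality,
\[
\sum_{W\in R}\frac1{|k_W|}\le\sqrt{2\mu(R)}\le\sqrt{102\,c/p}\ .
\]

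Apply any $\sigma\in\Gamma$ to lemma \ref{cross} and average over $\Gamma_p$. A root of unity with non-trivial $p$-part has average at most $1/(p-1)$ in absolute value. Therefore
\[
\left|\sigma(1/D')-\sigma(A)\right|\le\frac1{p-1}+\sqrt{102\,c/p}\le\eta,\qquad\text{where}\quad\eta=11\sqrt{c/p}<\frac1D\ .
\]

Taking $\sigma$ non-trivial on $F$, we see that $A\ne0$. So the conjugates of $cA$ have product at least one in absolute value. Half of them are at most $c(1/D+\eta)$ in absolute value, and the other half at most $c(1/D'+\eta)$. Hence
\[
\frac1{c^2}\le\left(\frac1D+\eta\right)\left(\frac1{D'}+\eta\right)\le\frac1p+2\eta+\eta^2\le4\eta\ .
\]
This says that $p\le1936\,c^5$.
\end{proof}

There are only finitely many fusion categories whose global dimension has a given norm \cite[Theorem 3.1]{sc0}. Thus we have the following.

\begin{corollary}
Fix $M$, $c$ and $a$. Up to equivalence, there are only finitely many spherical fusion categories with a quadratic field of dimensions such that $D\le M$ and $DD'=c\,p^a$ for some prime $p$.
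\end{corollary}

%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Representations of $\SL(\bZ/p^e\bZ)$}\label{reps}

\setcounter{subsection}{1}
\setcounter{subsubsection}{0}

Let $p$ be odd and $e\ge1$. Consider a unitary representation of $\SL(\bZ/p^e\bZ)$, and denote the images of the standard generators by $s$ and $t$. Let $\Pi_\zeta$ be the orthogonal projection onto the $\zeta$-eigenspace of $t$. Let $Q=Q_p$ be the orthogonal projection onto the invariant vectors.

\begin{lemma}\label{two}
For every $\zeta$, the operators $(\Pi_1-Q)s\Pi_\zeta$ and $\Pi_\zeta s(\Pi_1-Q)$ have norm at most $\sqrt{2/p}$.
\end{lemma}
\begin{proof}
Since $s^2$ is central, taking adjoints shows that the two norms agree. We may assume that the representation is irreducible and non-trivial, so that $Q=0$.

For $0\le j<p$, let $R_j$ be the orthogonal projection onto the vectors fixed by $u_j=t^js^{-1}tst^{-j}$. For an eigenvector $v$ of $t$, each $R_jv$ has the same length as $\Pi_1sv$. So it suffices to show that $\sum_jR_j\le2$.

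Suppose that the representation factors through $\SL(\bF_p)$. The sum of all $p+1$ conjugates of $\Pi_1$ is the scalar $(p+1)k/d$, where $k$ is the rank of $\Pi_1$ and $d$ is the dimension. By the character table of $\SL(\bF_p)$, either $k=0$, or $(k,d)$ is one of $(2,p+1)$, $(1,p)$ and $(1,(p+1)/2)$. In each case the scalar is at most $2$.

Otherwise the representation has exact level $p^l$ with $l\ge2$. The matrices congruent to $1$ modulo $p^{l-1}$ then act through the abelian group $\mathfrak{sl}_2(\bF_p)$, with no non-zero fixed vectors. In this group, $u_j^{p^{l-1}}$ corresponds up to sign to
\[
\begin{pmatrix}j&-j^2\\1&-j\end{pmatrix}\ .
\]
Any three of these matrices span $\mathfrak{sl}_2(\bF_p)$, so a non-trivial character is trivial on at most two of them. The projections onto their fixed vectors therefore add up to at most $2$. These projections dominate the $R_j$.
\end{proof}

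Let $B$ be the subgroup of upper triangular matrices. Let $B_1\supset B$ be the subgroup of matrices which are upper triangular modulo $p$. Write $Q+Q'$ for the orthogonal projection onto the $B_1$-invariant vectors. Then $Q'=Q'_p$ is a projection orthogonal to $Q$.

\begin{lemma}\label{hecke}
If $v$ is fixed by $B$, then $\Pi_1sv=Qv-p^{-1}Q'v$.
\end{lemma}
\begin{proof}
The left cosets of $B$ are the $p^e$ cosets $t^jsB$, together with the $p^{e-1}$ cosets contained in $B_1$. Averaging over all of them gives $(p+1)Qv=p\,\Pi_1sv+(Q+Q')v$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%

\section{Rounding cyclotomic integers}\label{round}

\setcounter{subsection}{1}
\setcounter{subsubsection}{0}

Let $n_p=p^e$, with $p$ odd and $e\ge1$. Put $\zeta=\zeta_{p^e}$ and $O=\bZ[\zeta_{n_{p'}}]$. Here we compare the reduction of a cyclotomic integer modulo $1-\zeta$ with its average over $\Gamma_p$.

\begin{lemma}\label{rounding}
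For every $\alpha\in\bZ[\zeta_n]$ there is $a\in O$ such that $a\equiv\alpha$ modulo $1-\zeta$ and
\[
\|a-\alpha^\natural\|\le2\|\alpha-\alpha^\natural\|^2\ .
\]
\end{lemma}
\begin{proof}
Put $\omega=\zeta^{p^{e-1}}$, and write $\alpha=\sum_{0\le j<p^{e-1}}\zeta^j\alpha_j$ with $\alpha_j\in O[\omega]$. The summands are orthogonal and $\alpha^\natural=\alpha_0^\natural$. Hence
\[
\|\alpha-\alpha^\natural\|^2=\|\alpha_0-\alpha_0^\natural\|^2+\sum_{j\ge1}\|\alpha_j\|^2\ .
\]
We treat the summands one at a time. We use that $\|b\|\le\|b\|^2$ for $b\in O$, and the identity of Cassels \cite{ca}
\[
(p-1)\Big\|\sum_{i=0}^{p-1}b_i\omega^i\Big\|^2=\sum_{i<k}\|b_i-b_k\|^2,\qquad b_i\in O\ot\bQ\ .
\]
Note that subtracting the same element from all the $b_i$ does not change $\sum_ib_i\omega^i$.

Let $j\ge1$, and write $\alpha_j=\sum_ib_i\omega^i$ with $b_i\in O$. By the identity, some $k$ satisfies $\sum_i\|b_i-b_k\|^2\le2\|\alpha_j\|^2$. We may assume that $b_k=0$. Then $a_j=\sum_ib_i$ is congruent to $\zeta^j\alpha_j$, and $\|a_j\|\le2\|\alpha_j\|^2$.

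Now write $\alpha_0=\sum_ib_i\omega^i$, and let $b$ be the mean of $b_1,\dots,b_{p-1}$. Then $\alpha_0^\natural=b_0-b$ and $\alpha_0-\alpha_0^\natural=\sum_{i\ge1}(b_i-b)\omega^i$. By the identity,
\[
\|\alpha_0-\alpha_0^\natural\|^2=\frac p{p-1}\sum_{i\ge1}\|b_i-b\|^2\ .
\]
Some $k\ge1$ satisfies $\sum_{i\ge1}\|b_i-b_k\|^2\le2\sum_{i\ge1}\|b_i-b\|^2$, because the right-hand side is the mean of the left-hand side over $k$. Again we may assume that $b_k=0$. Then $a_0=\sum_ib_i$ is congruent to $\alpha_0$, and
\[
\|a_0-\alpha_0^\natural\|=\frac p{p-1}\Big\|\sum_{i\ge1}b_i\Big\|\le2\|\alpha_0-\alpha_0^\natural\|^2\ .
\]
The element $a=\sum_ja_j$ has the required properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%

\end{document}
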